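\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FI}{\mathfrak{I}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\centerline{\bf \Large The additive model}
\centerline{\bf \Large with an arbitrary class for the nuisance component}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

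{\bf Abstract} In the model $Y=f^0(X)+g^0(Z)+\epsilon$, joint penalized least
squares is known to estimate $f^0$ at its oracle rate if the class used for
$g^0$ has small enough entropy. We prove that no restriction on this class is
needed when the noise has a positive density with integrable derivative. The
class and the penalty for $g^0$ are arbitrary, and the sample is not split. If
the nuisance error is bounded, with empirical norm below a fixed constant, then
the error of $\hat f$ is of the order of the oracle rate plus a confounding term
that vanishes for independent covariates. We also obtain asymptotic equivalence
to the oracle estimator, and efficiency in the partially linear model without a
Donsker condition or an $n^{-1/4}$ rate. For a balanced binary covariate and
log-concave noise we find the constant exactly: the critical mean squared
nuisance error is the inverse Fisher information of the noise. For discrete
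noise the results are false.

\section{Introduction}\label{intro}

A central question about additive models \cite{Stone} is whether one component
can be estimated as well as if the others were known. Let $(X_i,Z_i,Y_i)$ be
i.i.d.\ with
$$Y_i=f^0(X_i)+g^0(Z_i)+\epsilon_i,\qquad i=1,\dots,n,$$
where the noise is independent of the covariates. The parameter of interest is
$f^0$, and $g^0$ collects all other components. We identify a function with its
vector of values at the sample, and write $\ip{u}{v}:=u^Tv/n$ and
$\|u\|_n^2:=\ip{u}{u}$. The estimator is
\begin{equation}\label{est}
(\hat f,\hat g)\in\arg\min_{f\in\cF,\ g\in\R^n}L(f,g),\qquad
L(f,g):=\|Y-f-g\|_n^2+I(f)+J(g),
\end{equation}
with penalties $I:\cF\to[0,\infty)$ and $J:\R^n\to[0,\infty]$ that include their
tuning parameters. The penalty $J\not\equiv\infty$ may depend on
$Z_1,\dots,Z_n$. A restriction of $g$ to a class $\cG$ is expressed by setting
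$J=\infty$ outside $\cG$.

For semi-norm penalties, van de Geer and Muro \cite{vdGM} proved that $\hat f$
attains the oracle rate. They require that $J$ can absorb conditional
expectations of the functions $f$, and that the entropy integral of the nuisance
class converges. The second requirement is the Donsker condition of
semiparametric theory (see e.g.\ \cite{MvdG}). It amounts to a nuisance rate
faster than $n^{-1/4}$, and it fails already for Lipschitz functions of three
variables. Simchowitz et al.\ \cite{SAAK} treat general bounded classes with
Gaussian noise. If $\cG$ has sup-norm entropy of order $u^{-q}$ with $q>2$, their
bound for the error in $f^0$ is, up to logarithms, the oracle rate plus
$n^{-1/q}$. The extra term is present even if $X$ and $Z$ are independent.

We show that for regular noise the complexity of $\cG$ does not enter at all. It
suffices that the nuisance error is bounded and that its empirical norm is below
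a \emph{constant}. The class may consist of shape-restricted functions, trees or
neural networks, and $\hat g$ may converge arbitrarily slowly. The class $\cF$ is
also general, and enters only through the complexity that governs the problem
with $g^0$ known. We moreover show that regularity of the noise is what makes
this possible. For $\pm1$ noise $\hat f$ can be as inaccurate as $\hat g$, so no
such result can be derived from tail assumptions on the noise.

The entropy condition arises in \cite{vdGM,SAAK} from a bound for the empirical
inner product of $f-f^0$ and $g-g^0$ that is uniform over both classes. We look
only at the $g$ that is selected for a given $f$. It sees the $X_i$ only through
$\epsilon_i-(f-f^0)(X_i)$, and smooth noise hides most of this information. The
inner product at the selected $g$ is the derivative of the nuisance part of the
profile criterion. This derivative can be very irregular in $f$, so we apply
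chaining to the profile criterion itself.

Oracle results for linear smoothers and linear sieves are in \cite{DN,HKM,Wahl}.
For general learners one usually splits the sample \cite{DML,FS}. Results without
splitting assume stability of the learner \cite{CSA} or a condition of Donsker
type \cite{vdL}. For convex penalties and Gaussian design, a single coefficient
can be treated by a degrees of freedom adjustment \cite{BZ}. The lower bounds in
\cite{GYCF,Gu} show that the squared stochastic error of the nuisance class
cannot be avoided when $\EE(X|Z)$ is itself unknown and complex. In our bounds
that difficulty is located in the confounding term. Like \cite{vdGM,SAAK}, we
study the plain estimator (\ref{est}), and we do not claim new minimax rates.

Two ingredients of the proof have known precedents. That a nuisance fit made at
the true parameter leaves the score conditionally centered is familiar from
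conditional scores \cite{Lindsay} and randomization inference \cite{Rosenbaum}.
Integrating a gradient along a path on which position and velocity are
independent is the Maurey--Pisier argument \cite{Pisier}, and chaining for
nonlinear functions of Gaussian matrices appears in \cite{Schechtman}.

\subsection{Organization of the paper}
Section \ref{cond} lists the conditions. Section \ref{main} contains the main
result, Theorem \ref{rate.thm}, followed by the equivalence to the oracle and a
version for backfitting with an arbitrary algorithm. Section \ref{sharp} gives
the sharp threshold and the counterexamples. Section \ref{proofs} contains the
proofs.

\section{Conditions}\label{cond}

The covariates take values in Polish spaces. Their joint law is $P$, the
empirical measure is $P_n$, and $\|\cdot\|$ and $\|\cdot\|_\infty$ are the norms
of $L_2(P)$ and $L_\infty(P)$. We assume that the minimizers exist and make the
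usual separability assumptions that reduce suprema to countable ones. Following
\cite{vdGM}, for a function $h$ of $x$ we put
$$h_\rP(z):=\EE(h(X)|Z=z),\qquad h_\rA:=h-h_\rP .$$

\begin{condition}\label{design}
The density $r(x,z)$ of $P$ with respect to the product of its marginals is at
most $\kappa^2$. For some $\gamma<1$ we have $\|h_\rP\|\le\gamma\|h\|$ for all
$h\in\cF-f^0$.
\end{condition}

\begin{condition}\label{noise}
The noise has mean zero, variance $\sigma^2<\infty$, and a positive, absolutely
continuous density $p$ with $\int|p'|<\infty$.
\end{condition}

This covers Gaussian, logistic and Laplace noise, and Student noise with finite
variance. Define
$$\tau^2(f):=\|f-f^0\|^2+I(f),\qquad \cH(R):=\{f-f^0:\ f\in\cF,\ \tau(f)\le R\}.$$

\begin{condition}\label{class}
We have $f^0\in\cF$, and $Pf=0$ and $\|f-f^0\|_\infty\le K$ for all $f\in\cF$.
The number $R_n\ge n^{-1/2}$ satisfies
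$$\EE\sup_{h\in\cH(R)}|\ip{\epsilon}{h}|\le RR_n\qquad\text{for all }R\ge R_n.$$
\end{condition}

Thus $R_n$ is the usual critical radius for the problem in which $g^0$ is known,
and we call it the oracle rate. The centering only serves to identify $f^0$. If
$J$ does not penalize constants, it merely moves a constant from $\hat f$ to
$\hat g$.

We impose no condition on $J$ or $g^0$. We fix a constant $B$ and let
$$\cA(\delta):=\{a\in\R^n:\ \|a\|_n\le\delta,\ \max_i|a_i|\le B\}.$$
For dependent covariates the nuisance fit may absorb a part of $h_\rP$. To allow
for this, let $S$ be any linear map from square integrable functions of $x$ to
functions of $z$ with
\begin{equation}\label{S}
\sup_z|Sh(z)|\le\kappa\|h\| .
\end{equation}
The map $S$ is used only in the analysis. Both $S=0$ and $Sh=h_\rP$ are
admissible. We write
$$\hat h:=\hat f-f^0,\qquad \hat a:=\hat g-g^0+S\hat h .$$

\section{Main results}\label{main}

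Define the confounding term
$$\hat\Lambda:=J(\hat g+S\hat h)-J(\hat g)-2\ip{\hat h_\rP-S\hat h}{\hat a}.$$

\begin{theorem}\label{rate.thm}
Assume Conditions \ref{design}, \ref{noise} and \ref{class}. There are constants
$\delta_0>0$ and $C$, depending only on $p,\kappa,\gamma,K$ and $B$, such that the
following holds for every $n$, every $g^0$, every penalty $J$ and every $t\ge1$.
With probability at least $1-C/t$,
$$\hat a\in\cA(\delta_0)\quad\Longrightarrow\quad
\|\hat f-f^0\|^2+I(\hat f)\le C\bigl(t^2R_n^2+I(f^0)+\hat\Lambda_+\bigr).$$
\end{theorem}

For $S=0$ we have $\hat a=\hat g-g^0$ and $\hat\Lambda\le2\|\hat h\|\,w(\hat a)$,
where
$$w(a):=\sup\{|\ip{h_\rP}{a}|:\ Ph=0,\ \|h\|\le1\}$$
measures the part of $a$ that can be predicted from $X$. A bias of this kind
would also be present if $\hat g$ came from an independent sample. If $X$ and $Z$
are independent, it is zero. For other choices of $S$ the Cauchy--Schwarz
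inequality gives the following.

\begin{corollary}\label{cor}
Suppose in addition that for all $g$ and all $h$ in the linear span of $\cF$,
\begin{equation}\label{absorb}
J(g+Sh)\le J(g)+\nu(\nu+\|h\|),\qquad \|h_\rP-Sh\|_\infty\le\rho\|h\| .
\end{equation}
Then with probability at least $1-C/t$, if $\hat a\in\cA(\delta_0)$,
$$\tau(\hat f)\le C\bigl(tR_n+I(f^0)^{1/2}+\nu+\rho\|\hat a\|_n\bigr).$$
\end{corollary}

If $S$ maps into a linear space that $J$ leaves unpenalized, then $\nu=0$. If $J$
is a subadditive complexity penalty, such as a multiple of the number of units in
a network, then $\nu^2$ is the price of representing $Sh$. If $J$ is $\mu^2$ times
a semi-norm that is at most $\Gamma\|h\|$ at $h_\rP$, as in \cite{vdGM}, one may
take $\nu=\mu^2\Gamma$ and $\rho=0$.

If the nuisance fit is consistent, $\hat f$ also agrees with an oracle estimator
to first order. Let $f^\circ$ minimize over $\cF$ the criterion
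$$L^\circ(f):=\|\epsilon-(f-f^0)+S(f-f^0)\|_n^2+I(f).$$
This is the penalized regression of $Y-g^0-Sf^0$ on $f-Sf$. For $S=0$ it is exactly
the estimator that knows $g^0$. We now impose on $\cF$ an entropy condition of the
kind used in \cite{vdGM}.

\begin{theorem}\label{equiv.thm}
Let $n\to\infty$ under Conditions \ref{design}, \ref{noise} and \ref{class}, with
$p,\kappa,\gamma,K,B$ fixed. Let $\cF$ and $I$ be convex, let
$R_n\asymp n^{-1/(2+2\alpha)}$ with $0<\alpha<1$, and let $I(f^0)=O(R_n^2)$.
Suppose that for each $m\ge1$ the sup-norm entropy of $\cH(mR_n)$ at scale $u$ is
at most $A_mu^{-2\alpha}$. Suppose that (\ref{absorb}) holds with $\nu=0$ and
$\rho=\rho_n$, and that $\PP(\hat a\in\cA(\delta_n))\to1$, where $\delta_n\to0$
and $\delta_n\rho_n=o(R_n)$. Then
$$\|(\hat f-f^\circ)-S(\hat f-f^\circ)\|_n=o_\PP(R_n).$$
\end{theorem}

\begin{example}\label{ex1}
Let the noise be Gaussian, $I=0$, and $\cF$ the centered functions in a Sobolev
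ball of order $k\ge1$ on $[0,1]$. Then $\alpha=1/(2k)$ and
$R_n\asymp n^{-k/(2k+1)}$. Let $g^0$ be bounded, and let $g$ range over uniformly
bounded classes $\cG_n$ whose Rademacher complexity and $L_2$-distance to $g^0$
tend to zero. For $Z$ uniform on $[0,1]^d$ one may take bounded Lipschitz, convex
or monotone functions, for any $d$, or clipped networks of pseudo-dimension
$o(n)$. The uniform law of large numbers gives
$\|\hat h+\hat g-g^0\|=o_\PP(1)$. This norm dominates $\|\hat h_\rA\|$, so
$\|\hat h\|$ and $\|\hat a\|_n$ are $o_\PP(1)$. For independent $X$ and $Z$ we take
$S=0$ and find
$$\|\hat f-f^0\|=O_\PP(n^{-k/(2k+1)}),\qquad
\|\hat f-f^\circ\|_n=o_\PP(n^{-k/(2k+1)}).$$
For Lipschitz functions with $d>2$ the bound of \cite{SAAK} is no better than
$n^{-1/d}$.
\end{example}

\begin{example}
Continue with $Z$ uniform on $[0,1]^d$, but let $X$ and $Z$ be dependent. Assume
Condition \ref{design}, and let the functions $r(x,\cdot)$ lie in a H\"older ball
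of order $s$. Let $g$ range over $\cG_n+\mathcal V$, where $\mathcal V$ consists of
the piecewise polynomials of degree $\lfloor s\rfloor$ on $N\asymp n/\log^2n$ equal
cubes. With probability tending to one the Gram matrices of all cubes are well
conditioned. The least squares projection onto $\mathcal V$ is then bounded in
sup-norm and maps the noise to $o_\PP(1)$. So $\hat g$ is bounded, and
$\|\hat a\|_n=o_\PP(1)$ as before. Define $S$ by replacing $r(x,\cdot)$ with its
Taylor polynomial on each cube. Then $\nu=0$ and $\rho_n=O(N^{-s/d})$. If
$s/d>k/(2k+1)$, Corollary \ref{cor} gives the oracle rate and Theorem
\ref{equiv.thm} applies, however rough $g^0$ is.
\end{example}

\begin{remark}
With more than two components, Theorem \ref{rate.thm} applies to each of them,
with $Z$ the vector of all other covariates. For independent covariates
$\kappa=1$ and $\gamma=0$, whatever their number. The proof also shows that an
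optimization error in (\ref{est}) is simply added to $\hat\Lambda$.
\end{remark}

If $\cF$ is replaced by a finite net, the nuisance fit need not minimize anything.
Let $G(Z,y)\in\R^n$ be the output of an arbitrary measurable algorithm applied to
$Z_1,\dots,Z_n$ and responses $y$. One step of backfitting maps $f$ to a minimizer
$f^+$ of $\|Y-G(Z,Y-f)-f'\|_n$ over $f'$ in the net.

\begin{theorem}\label{back.thm}
Assume $r\le\kappa^2$ and Condition \ref{noise}, with sub-exponential noise. Let
$\cF_0$ be a finite set of centered functions with $\|f-f^0\|_\infty\le K$. There
are $\delta_0>0$ and $C$, depending only on $p,\kappa,K,B$, such that for $t>0$,
with probability at least $1-Ce^{-t}$, every $f\in\cF_0$ with
$a_f:=G(Z,Y-f)-g^0\in\cA(\delta_0)$ satisfies
$$\|f^+-f^0\|\le\frac12\|f-f^0\|+C\Bigl(\min_{f'\in\cF_0}\|f'-f^0\|
+\sqrt{\frac{\log|\cF_0|+t}{n}}+w(a_f)\Bigr).$$
\end{theorem}

For independent covariates, backfitting thus converges geometrically to the oracle
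accuracy of the net, as long as the nuisance errors stay in $\cA(\delta_0)$.

\section{Sharpness results}\label{sharp}

In this section $X$ is real, $f(x)=\theta x$ with $\theta\in\R$, and $I=0$. The
conditions of Section \ref{cond} are dropped. The noise has mean zero, variance
$\sigma^2<\infty$ and Fisher information $\FI:=\int p'^2/p$, with $\FI:=\infty$ if
there is no absolutely continuous density. Put $m(Z):=\EE(X|Z)$ and $V:=X-m(Z)$,
and assume $|V|\le b$ and $v^2:=\EE V^2>0$. The laws of $(X,Z)$ and $\epsilon$ are
fixed, while $J$ and $g^0$ may depend on $n$.

Let $m_0\in\R^n$ be any vector, depending only on $Z_1,\dots,Z_n$, such that
$J(g+tm_0)=J(g)$ for all $g$ and $t$. It need not be known. Put
$\hat a:=\hat g-g^0+(\hat\theta-\theta^0)m_0$. No sup-norm bound is needed here.

\begin{theorem}\label{plm.thm}
Suppose that $\FI<\infty$, $\|m-m_0\|_n=o_\PP(1)$ and
$\PP(\|\hat a\|_n\le\delta_n)\to1$.

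(a) If $\limsup_n\delta_n^2\,\FI<v^2/b^2$, then
$\hat\theta-\theta^0=O_\PP(n^{-1/2}+\delta_n\|m-m_0\|_n)$.

(b) If $\delta_n\to0$ and $\delta_n\|m-m_0\|_n=o_\PP(n^{-1/2})$, then
$\sqrt n(\hat\theta-\theta^0)$ converges in law to $N(0,\sigma^2/v^2)$.
\end{theorem}

For Gaussian noise $\sigma^2/v^2$ is the semiparametric efficiency bound. Now let
$X$ be uniform on $\{-1,1\}$ and independent of $Z$, as in a randomized
experiment. Then $b=v=1$, and we take $m_0=m=0$. By part (a), $\hat\theta$ is
$\sqrt n$-consistent for every penalty such that $\|\hat g-g^0\|_n\le\delta$, as
long as $\delta^2<1/\FI$. This threshold is exact.

\begin{theorem}\label{conv.thm}
Let $X$ be uniform on $\{-1,1\}$ and independent of an atomless $Z$, and let
$\theta^0=0$, $g^0=0$ and $\delta>0$. Suppose that the noise is log-concave with
$\delta^2\,\FI>1$, or that it has an atom. Then there are penalties $J$ and a
constant $c>0$ such that $\|\hat g-g^0\|_n\le\delta$ always, and
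$\PP(|\hat\theta-\theta^0|>c)\to1$.
\end{theorem}

The critical mean squared error is $\sigma^2$ for Gaussian noise, which is the
error of interpolation. It is $\sigma^2/2$ for Laplace noise and $0$ for uniform
noise. When it is $0$, a diagonal argument gives penalties with
$\|\hat g-g^0\|_n\to0$ and $\sqrt n|\hat\theta-\theta^0|\to\infty$ in probability.
So for log-concave noise in this design, consistency of $\hat g$ implies
$\sqrt n$-consistency of $\hat\theta$ for all penalties if and only if
$\FI<\infty$.

\begin{example}
For discrete noise convexity does not help. In the design of Theorem
\ref{conv.thm} let $\epsilon$ be uniform on $\{-1,1\}$, $n$ odd and
$0<\delta<1/2$. Take $\cG=\{g:\sum_i|g_i|\le n\delta,\ \max_i|g_i|\le2\delta\}$,
which has Rademacher complexity $\delta$. Put $s:=\ip{\epsilon}{X}\ne0$. For
$|\theta|\le\delta/2$ the vector
$g_i=\epsilon_i(\delta+\theta s-\theta\epsilon_iX_i)$ lies on the face of $\cG$
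with outer normal $\epsilon$, and
$\epsilon-\theta X-g=(1-\delta-\theta s)\epsilon$. So it is the projection of
$\epsilon-\theta X$ onto $\cG$. The profile criterion $(1-\delta-\theta s)^2$ is
strictly monotone on this interval, and therefore $|\hat\theta|\ge\delta/2$.
\end{example}

\begin{example}
Theorem \ref{rate.thm} fails for bounded noise, however smooth its density. Let
$X$ be uniform on $[0,1]$ and independent of $Z$, and let $|\epsilon|\le1$ and
$f^0=g^0=0$. Take $\cG=\{0,\pm3\}^n$ and $\cF=\{0,h\}$, where $h\ne0$ is centered
with values in $\{0,\pm3\}$ and small norm. Then $(h,-h)$ is a least squares
solution and $\|\hat a\|_n\to\|h\|$. Its error $\|h\|$ does not tend to zero,
although $R_n\asymp n^{-1/2}$.
\end{example}

\section{Proofs}\label{proofs}

Subsection \ref{prelim} reduces the problem to a process $D(h)$ that describes how
the gain from fitting the nuisance changes with $f$. Subsection \ref{incr} bounds
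its increments, and is the core of the argument. Subsection \ref{ept} recalls a
decomposition theorem, which is used in Subsection \ref{appl} to bound $D$ by the
complexity of $\cF$ alone. The last three subsections deduce the theorems.

\subsection{Preliminaries}\label{prelim}

Fix $\delta$, write $\cA=\cA(\delta)$, and define
$$Q(a):=\|a\|_n^2+J(g^0+a),\qquad M(u):=\sup_{a\in\cA}\{2\ip{u}{a}-Q(a)\},$$
$$D(h):=M(\epsilon-h_\rA)-M(\epsilon).$$
If $Q\equiv\infty$ on $\cA$ we put $M:=0$. The function $M$ depends on the data only
through $Z_1,\dots,Z_n$.

\begin{lemma}\label{basic}
If $\hat a\in\cA$, then
\begin{equation}\label{basic1}
L^\circ(\hat f)-L^\circ(f^0)\le D(\hat h)+\hat\Lambda .
\end{equation}
If moreover $J(g+Sh)=J(g)$ for all $g$ and all $h\in\cF-f^0$, then for every
$f=f^0+h\in\cF$,
\begin{equation}\label{basic2}
L^\circ(\hat f)-L^\circ(f)\le D(\hat h)-D(h)
+2\delta\bigl(\|\hat h_\rP-S\hat h\|_n+\|h_\rP-Sh\|_n\bigr).
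\end{equation}
\end{lemma}

\begin{proof}
We may assume $Q(\hat a)<\infty$, since otherwise $\hat\Lambda=\infty$. For
$f=f^0+h$ and $Q(a)<\infty$, expanding the square gives
$$L(f,g^0+a-Sh)=L^\circ(f)-\{2\ip{\epsilon-h_\rA}{a}-Q(a)\}-\Lambda(h,a),$$
where $\Lambda(h,a):=J(g^0+a)-J(g^0+a-Sh)-2\ip{h_\rP-Sh}{a}$. At $(\hat h,\hat a)$
this yields
$$L(\hat f,\hat g)\ge L^\circ(\hat f)-M(\epsilon-\hat h_\rA)-\hat\Lambda.$$
Taking $h=0$ and the infimum over $a\in\cA$ yields
$L(\hat f,\hat g)\le L^\circ(f^0)-M(\epsilon)$, which proves (\ref{basic1}). Under
invariance, $|\Lambda(h,a)|\le2\delta\|h_\rP-Sh\|_n$ for $a\in\cA$. The same
argument with a general $h$ then proves (\ref{basic2}).
\end{proof}

The function $M$ is finite and convex, and
\begin{equation}\label{lip}
|M(u')-M(u)|\le2\sup_{a\in\cA}\ip{u'-u}{a}\le2B\,P_n|u'-u| .
\end{equation}
Put $a(u):=\frac n2\nabla M(u)$ where $M$ is differentiable and $a(u):=0$
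elsewhere. Since $\cA$ is closed and convex, the first inequality in (\ref{lip})
gives $a(u)\in\cA$. For fixed $h,h'$ let $h_s:=h+s(h'-h)$. Given the covariates,
$\epsilon-(h_s)_\rA$ has a Lebesgue density. By Fubini's theorem it is almost
surely a point of differentiability for almost every $s$. So almost surely
\begin{equation}\label{path}
D(h')-D(h)=-2\int_0^1\ip{a(\epsilon-(h_s)_\rA)}{(h'-h)_\rA}\,ds .
\end{equation}
Lemma \ref{basic} and (\ref{path}) remain true for $B=\infty$. They use neither
the centering of $h$ nor (\ref{S}).

\subsection{A bound for data-dependent multipliers}\label{incr}

In this subsection and in Subsection \ref{appl} we assume $r\le\kappa^2$ and
Condition \ref{noise}. Constants depend only on $\eta,p,\kappa,K$ and $B$. The
functions $h$ and $v$ are non-random bounded functions of $x$, with
$\|h\|_\infty\le K$. We write
$$U:=\epsilon-h_\rA(X,Z).$$
Note that $\EE(v_\rA|Z)=0$ and $\EE(v_\rA^2|Z)\le\kappa^2\|v\|^2$. We start with a
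single observation.

\begin{lemma}\label{one}
For every $\eta>0$ there is a $C_1>0$ such that every measurable $a=a(Z,U)$ with
$|a|\le B$ satisfies
$$|\EE\,av_\rA|\le\|v\|\,\|h\|\,(\eta+C_1\EE a^2),\qquad
\EE\,a^2v_\rA^2\le\|v\|^2(\eta+C_1\EE a^2).$$
\end{lemma}

\begin{proof}
Let $\omega:=p+|p'|$, which is integrable. The integral
$\int(\omega(u+s)-Np(u))_+du$ is continuous in $s$. It decreases to zero as
$N\to\infty$, because $p>0$. Given $\eta_1>0$, Dini's theorem provides an $N$ for
which it is at most $\eta_1$ for all $|s|\le4K$. So for $0\le\phi\le1$ and
$|s|,|s'|\le2K$,
$$\int\phi(u)\omega(u+s)\,du\le\eta_1+N\int\phi(u)p(u+s')\,du .$$
Given $(X,Z)$, the density of $U$ is $p(\cdot+h_\rA)$. Averaging $s'$ over the law
of $h_\rA$ given $Z=z$, we obtain
\begin{equation}\label{ac}
\sup_{|s|\le2K}\int\phi(u)\omega(u+s)\,du\le\eta_1+N\,\EE(\phi(U)|Z=z).
\end{equation}
With $\phi=a^2(z,\cdot)/B^2$ this gives
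$$\EE(a^2v_\rA^2|Z)\le\kappa^2\|v\|^2\{B^2\eta_1+N\EE(a^2|Z)\}.$$
Next let $\bar a(z,s):=\int a(z,u)p(u+s)\,du$. By (\ref{ac}) with
$\phi=|a(z,\cdot)|/B$,
$$|\bar a(z,s)-\bar a(z,0)|\le|s|\{B\eta_1+N\EE(|a|\,|Z=z)\},\qquad|s|\le2K .$$
Since $\EE(v_\rA|Z)=0$, it follows that
$$|\EE(av_\rA|Z)|=\bigl|\EE\bigl(v_\rA[\bar a(Z,h_\rA)-\bar a(Z,0)]\,\big|\,Z\bigr)\bigr|
\le\kappa^2\|v\|\,\|h\|\{B\eta_1+N\EE(|a|\,|Z)\}.$$
Use $N|a|\le\eta_1+N^2a^2/\eta_1$, take expectations, and choose $\eta_1$ small.
\end{proof}

In the next lemma each multiplier may depend on all of $(Z_j,U_j)_{j\le n}$, in an
arbitrary way.

\begin{lemma}\label{mgf}
For every $\eta>0$ there are $\delta,c>0$ such that the following holds. If $a$ is
a measurable function of $(Z_j,U_j)_{j\le n}$ with values in $\cA(\delta)$, then
for $0\le\lambda\le c/\|v\|_\infty$,
$$\log\EE\exp\bigl(\pm\lambda n\ip{a}{v_\rA}\bigr)
\le n\eta\bigl(\lambda\|v\|\,\|h\|+\lambda^2\|v\|^2\bigr).$$
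\end{lemma}

\begin{proof}
It suffices to treat the plus sign. Take $C_1$ from Lemma \ref{one} for $\eta/2$.
Put $s:=\lambda\|v\|\|h\|+\lambda^2\|v\|^2\le c(K+c)$ and $\beta:=2C_1s$. Choose
$c$ so that $2Bc\le1$ and $2C_1B^2c(K+c)\le1$.

Given $(Z_j,U_j)_{j\le n}$, the vector $a$ is fixed, the $X_i$ are independent, and
the law of $X_i$ depends only on $(Z_i,U_i)$. As $\sum_ia_i^2\le n\delta^2$,
\begin{align*}
\EE e^{\lambda n\ip{a}{v_\rA}}
&\le e^{\beta n\delta^2}\,\EE\prod_{i=1}^ne^{\lambda a_iv_\rA(X_i,Z_i)-\beta a_i^2}\\
&\le e^{\beta n\delta^2}\Bigl[\EE\sup_{|y|\le B}
\EE\bigl(e^{\lambda yv_\rA-\beta y^2}\,\big|\,Z,U\bigr)\Bigr]^n .
\end{align*}
The inner expectation is continuous in $y$. Approximating the supremum on finite
grids shows that the bracket equals $\sup_y\EE e^{\lambda yv_\rA-\beta y^2}$, where
$y$ now ranges over the measurable functions $y(Z,U)$ bounded by $B$. For such a
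function $|\lambda yv_\rA|\le1$ and $\beta y^2\le1$. Hence
$$e^{\lambda yv_\rA-\beta y^2}
\le e^{-\beta y^2}(1+\lambda yv_\rA+\lambda^2y^2v_\rA^2)
\le1-\frac{\beta y^2}2+\lambda ye^{-\beta y^2}v_\rA+\lambda^2y^2v_\rA^2 .$$
Apply Lemma \ref{one} to $ye^{-\beta y^2}$ and to $y$. The expectation of the right
side is at most
$$1-C_1s\,\EE y^2+s(\eta/2+C_1\EE y^2)=1+s\eta/2 .$$
So the logarithm to be bounded is at most $ns(2C_1\delta^2+\eta/2)$. Take
$\delta^2=\eta/(4C_1)$.
\end{proof}

\begin{corollary}\label{tail}
For every $\eta>0$ there are $\delta(\eta)>0$ and $C_2$ such that for
$\delta\le\delta(\eta)$ and $u>0$, each of the following holds with probability at
least $1-2e^{-u}$. For $a$ as in Lemma \ref{mgf},
\begin{equation}\label{tail1}
|\ip{a}{v_\rA}|\le\eta\|v\|\bigl(\|h\|+\sqrt{u/n}\bigr)+C_2\|v\|_\infty u/n .
\end{equation}
For $\|h'\|_\infty\le K$ and $v=h'-h$,
\begin{equation}\label{tail2}
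|D(h')-D(h)|\le\eta\|v\|\bigl(\|h\|\vee\|h'\|+\sqrt{u/n}\bigr)+C_2\|v\|_\infty u/n .
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{mgf} with $\eta_1$ in place of $\eta$. In Chernoff's bound take
for $\lambda$ the smaller of $\sqrt{u/(n\eta_1)}/\|v\|$ and $c/\|v\|_\infty$. This
gives
$$|\ip{a}{v_\rA}|\le\eta_1\|v\|\|h\|+2\|v\|\sqrt{\eta_1u/n}+\|v\|_\infty u/(cn).$$
For each $s$, Lemma \ref{mgf} applies to the integrand in (\ref{path}), with $h_s$
in place of $h$. By Jensen's inequality $(D(h')-D(h))/2$ satisfies the same
exponential moment bound, with $\|h\|\vee\|h'\|$ in place of $\|h\|$. Now choose
$\eta_1$ small.
\end{proof}

\subsection{Results from empirical process theory}\label{ept}

An admissible sequence for a set $T$ is an increasing sequence of partitions
$\mathcal P_j$ with $|\mathcal P_0|=1$ and $|\mathcal P_j|\le2^{2^j}$. Let
$\mathcal P_j(h)$ be the cell containing $h$. With infima over admissible
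sequences,
$$\gamma_2(T):=\inf\sup_{h\in T}\sum_{j\ge0}2^{j/2}\,{\rm diam}_{L_2}\mathcal P_j(h),\qquad
\gamma_1(T):=\inf\sup_{h\in T}\sum_{j\ge0}2^{j}\,{\rm diam}_{L_\infty}\mathcal P_j(h).$$
These do not increase under passage to subsets or to images under contractions. Up
to universal constants they are at most the integral of the square root of the
$L_2$-entropy and the integral of the $L_\infty$-entropy, respectively
\cite{Talagrand}. Put
$$E_n(\cH):=\EE\sup_{h\in\cH}|(P_n-P)h| .$$
The following theorem is due to Bednorz and Martynek \cite{BM}; see
\cite[Theorem 6.8.3]{Talagrand}.

\begin{theorem}\label{BM.thm}
There is a universal constant $C_0$ such that every finite class $\cH$ of bounded
centered functions is contained in a sum $T_1+T_2$ with
$$\frac{\gamma_2(T_1)}{\sqrt n}+\frac{\gamma_1(T_1)}n+\EE\sup_{h\in T_2}P_n|h|
\le C_0E_n(\cH).$$
\end{theorem}

We also use the standard symmetrization and contraction inequalities. In
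particular, for independent random signs $\xi_i$,
\begin{equation}\label{symm}
E_n(\cH)\le2\,\EE\sup_{\cH}|\ip{\xi}{h}|
\le\frac4{\EE|\epsilon_1|}\,\EE\sup_{\cH}|\ip{\epsilon}{h}| .
\end{equation}

\subsection{Application to the process $D$}\label{appl}

The bound (\ref{tail2}) is of Bernstein type, apart from the drift
$\eta\|v\|(\|h\|\vee\|h'\|)$. To avoid summing the drift over the coarse levels,
we cross them in two steps.

\begin{lemma}\label{chain}
For every $\eta>0$ there are $\delta(\eta)>0$ and $C$ such that for
$\delta\le\delta(\eta)$ and every finite set $T$ of functions with
$\|h\|_\infty\le K$ and $\|h\|\le R$,
$$\EE\Bigl(\max_{h\in T}|D(h)|-\eta R^2\Bigr)_+
\le\eta\,\frac{\gamma_2(T)}{\sqrt n}+C\,\frac{\gamma_1(T)+1}n .$$
\end{lemma}

\begin{proof}
Take admissible sequences that attain $\gamma_2(T)$ and $\gamma_1(T)$ up to a
factor $2$, and let $\mathcal P_j$ be their common refinement. It has at most
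$2^{2^{j+1}}$ cells, and these are singletons for large $j$. Choose a point in each
cell, and let $\pi_jh$ be the point chosen in $\mathcal P_j(h)$. With $C_2$ from
Corollary \ref{tail}, put $\vartheta:=\min\{1,\eta/(C_2K)\}$. Let $j_1\le j_0$ be
the smallest nonnegative integers with $2^{j_1}\ge\vartheta nR^2$ and
$2^{j_0}\ge nR^2$. Then
$$2^{j_1}\le2\vartheta nR^2+1,\qquad2^{j_0}\le2nR^2+1,\qquad2^{j_0-j_1}\le2/\vartheta .$$
Join $0$ to $h$ by the chain $0,\pi_{j_1}h,\pi_{j_0}h,\pi_{j_0+1}h,\dots$. As $h$
varies, at most $2^{2^{j+1}}$ nontrivial links end at level $j$. Apply
(\ref{tail2}) to these with $u_j:=2^{j+2}+t$, where $t>0$. All these bounds hold
outside an event of probability at most
$2e^{-t}\sum_{j\ge0}(2/e^2)^{2^{j+1}}\le e^{-t}$.

We add them up, omitting universal factors. The first two links have $L_2$-length
at most $2R$. Their $L_\infty$-lengths are at most $K$ and $2^{1-j_1}\gamma_1(T)$.
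So they contribute at most
$$\eta\Bigl(R^2+\frac{1+t}n\Bigr)+C_2K\Bigl(\vartheta R^2+\frac{1+t}n\Bigr)
+C_2(1+t)\frac{\gamma_1(T)}{\vartheta n}.$$
For $j>j_0$ we have $R\le\sqrt{u_j/n}$, so the remaining links contribute at most
$$(1+t)\bigl(\eta\gamma_2(T)/\sqrt n+C_2\gamma_1(T)/n\bigr).$$
Recall that $C_2K\vartheta\le\eta$ and $D(0)=0$. Integrate over $t$, and divide
$\eta$ by a universal constant.
\end{proof}

\begin{theorem}\label{dec.thm}
For every $\eta>0$ there are $\delta(\eta)>0$ and $C$ such that for
$\delta\le\delta(\eta)$, every penalty $J$, and every countable class $\cH$ of
centered functions with $\|h\|_\infty\le K$ and $\|h\|\le R$,
$$\EE\Bigl(\sup_{h\in\cH}|D(h)|-\eta R^2\Bigr)_+\le C\Bigl(E_n(\cH)+\frac1n\Bigr).$$
\end{theorem}

\begin{proof}
By monotone convergence we may take $\cH$ finite. Write each $h\in\cH$ as
$h_1+h_2$ according to Theorem \ref{BM.thm}. Truncate $h_1$ at $\pm K$ and redefine
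$h_2:=h-h_1$. Truncation is a contraction in both norms and does not increase
$|h_2|$, so the bound of Theorem \ref{BM.thm} is preserved. Now $|h_2|\le2K$, and
$$\|h_1\|^2\le2R^2+4KP|h_2|\le2R^2+4KC_0E_n(\cH).$$
Lemma \ref{chain} with $\eta/2$ therefore gives
$\EE(\max|D(h_1)|-\eta R^2)_+\le C(E_n(\cH)+1/n)$. By (\ref{lip}) and Jensen's
inequality conditionally on $Z_1,\dots,Z_n$,
$$\EE\max|D(h)-D(h_1)|\le2B\,\EE\max P_n|(h_2)_\rA|\le4B\,\EE\max P_n|h_2|
\le4BC_0E_n(\cH).$$
Adding the two bounds completes the proof.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{rate.thm}}\label{finish}

Take $\eta:=(1-\gamma^2)/16$, and let $\delta=\delta_0$ be the number
$\delta(\eta)$ of Theorem \ref{dec.thm}. Write $h_S:=h-Sh$ and
$$\Xi(h):=\bigl|\|h_S\|_n^2-\|h_S\|^2\bigr|+2|\ip{\epsilon}{h_S}|+|D(h)| .$$
For $h\in\cF-f^0$ we have $\|h_S\|^2\ge\|h_\rA\|^2\ge(1-\gamma^2)\|h\|^2$. So if
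$\hat a\in\cA(\delta_0)$, inequality (\ref{basic1}) gives
\begin{equation}\label{final}
(1-\gamma^2)\,\tau^2(\hat f)\le\Xi(\hat h)+I(f^0)+\hat\Lambda .
\end{equation}
By (\ref{S}), $Sh(z)$ is the $L_2$ inner product of $h$ with a function $s_z$ of
norm at most $\kappa$. Hence
$$\EE\sup_{\|h\|\le R}|\ip{\epsilon}{Sh}|
\le R\,\EE\Bigl\|\frac1n\sum_i\epsilon_is_{Z_i}\Bigr\|\le\frac{\kappa\sigma R}{\sqrt n},$$
and the same holds for random signs with $\sigma$ replaced by $1$. Also
$|h_S|\le(1+\kappa)K$. We bound the first term of $\Xi$ by symmetrization and
contraction, and the last by Theorem \ref{dec.thm}. With (\ref{symm}) and
Condition \ref{class} this gives
$$\EE\Bigl(\sup_{\cH(R)}\Xi-\eta R^2\Bigr)_+\le CRR_n,\qquad R\ge R_n .$$
Apply Markov's inequality at the radii $R=2^ktR_n$, $k\ge0$. Outside an event of
probability at most $\sum_kC/(\eta2^kt)=2C/(\eta t)$, we have
$\sup_{\cH(R)}\Xi\le2\eta R^2$ at all these radii. For $f\in\cF$ take the smallest
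such radius with $R\ge\tau(f)$. Then $R^2\le4\tau^2(f)+t^2R_n^2$, and so
$$\Xi(f-f^0)\le\tfrac12(1-\gamma^2)\tau^2(f)+2\eta t^2R_n^2 .$$
Inserting this in (\ref{final}) proves the theorem. \qed

\subsection{Proofs of Theorems \ref{equiv.thm} and \ref{back.thm}}

\begin{proof}[Proof of Theorem \ref{equiv.thm}]
Corollary \ref{cor} gives $\tau(\hat f)=O_\PP(R_n)$. The argument of Subsection
\ref{finish}, without the terms $D$ and $\hat\Lambda$, gives
$\tau(f^\circ)=O_\PP(R_n)$. Now define $D$ with $\delta=\delta_n$. Since $\nu=0$,
applying (\ref{absorb}) to $h$ and $-h$ shows that $J$ is invariant. By convexity
and (\ref{basic2}),
$$\|(\hat f-f^\circ)_S\|_n^2\le L^\circ(\hat f)-L^\circ(f^\circ)
\le|D(\hat h)|+|D(f^\circ-f^0)|+O_\PP(\delta_n\rho_nR_n).$$
It remains to show that $\sup_{\cH(mR_n)}|D|=o_\PP(R_n^2)$ for each fixed $m$.

Let $T\subset\cH(mR_n)$ be a minimal sup-norm net of radius $e_n:=R_n^2/\log n$. By
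(\ref{lip}), passing to $T$ costs at most $4Be_n=o(R_n^2)$. The entropy of $T$ at
scale $u$ is $O((u\vee e_n)^{-2\alpha})$. As $nR_n^2\asymp R_n^{-2\alpha}$ and
$0<\alpha<1$, the entropy integrals give
$$\gamma_2(T)=O(R_n^{1-\alpha})=O(\sqrt nR_n^2),\qquad
\gamma_1(T)=O\bigl((1+e_n^{1-2\alpha})\log n\bigr)=o(nR_n^2).$$
Since $\delta_n\to0$, Lemma \ref{chain} applies for every $\eta>0$ once $n$ is
large. Therefore $\EE\max_T|D|=o(R_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{back.thm}]
Let $f^*\in\cF_0$ be closest to $f^0$. Put $h^*:=f^*-f^0$ and
$R:=\|h^*\|+\sqrt{(\log|\cF_0|+t)/n}$. By Bernstein's inequality and a union bound,
with probability at least $1-Ce^{-t}$ all $v\in\cF_0-f^*$ satisfy
$$\|h^*\|_n^2\le CR^2,\qquad\|v\|^2\le2\|v\|_n^2+CR^2,\qquad
|\ip{\epsilon}{v}|\le C(R\|v\|+R^2).$$
For fixed $f=f^0+h$ we have $Y-f=g^0-h_\rP+U$. So $a_f$ is a function of
$(Z_j,U_j)_{j\le n}$. Let $\delta_0:=\delta(1/16)$ from Corollary \ref{tail}, and
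replace $a_f$ by $0$ when it is not in $\cA(\delta_0)$. By (\ref{tail1}) and a union
bound over the pairs $(f,v)$, with probability at least $1-2e^{-t}$,
$$|\ip{a_f}{v}|\le\|v\|\|h\|/16+C(R\|v\|+R^2)+w(a_f)\|v\|\qquad\text{for all }f,v .$$
Now take $v=f^+-f^*$. The definition of $f^+$ gives
$\|v\|_n^2\le2\ip{\epsilon-a_f-h^*}{v}$, and hence
$\|v\|_n^2\le4|\ip{\epsilon}{v}|+4|\ip{a_f}{v}|+4\|h^*\|_n^2$. Combining these
bounds,
$$\|v\|^2\le\|v\|\|h\|/2+C(R+w(a_f))\|v\|+CR^2 .$$
Solve for $\|v\|$ and use $\|f^+-f^0\|\le\|v\|+R$.
\end{proof}

\subsection{Proofs for Section \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{plm.thm}]
We use Subsection \ref{prelim} with $B=\infty$, $\delta=\delta_n$, $h(x)=tx$ and
$Sh=tm_0$. Write $D(t)=M(\epsilon-tV)-M(\epsilon)$. As in (\ref{path}), almost
surely
$$D(t)=-2\int_0^t\ip{a_s}{V}\,ds\quad\text{for all }t,\qquad a_s:=a(\epsilon-sV).$$
Let $\beta_s:=\EE(V|Z,\epsilon-sV)$. We first show that
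\begin{equation}\label{fisher}
\EE\beta_s^2\le\FI\,b^2v^2s^2 .
\end{equation}
Fix $z$ and $u$, and let $\EE_z$ denote expectation given $Z=z$. Put
$W:=\sqrt{p(u+sV)}$, $\bar W:=\EE_zW$ and $q_z(u):=\EE_zW^2$. Then $q_z$ is the
conditional density of $\epsilon-sV$. Since $\EE_zV=0$,
$$\beta_s(z,u)\,q_z(u)=\EE_zVW^2=\EE_zV(W-\bar W)(W+\bar W).$$
We have $\EE_z(W+\bar W)^2\le4q_z(u)$, so by the Cauchy--Schwarz inequality
$$\beta_s^2(z,u)\,q_z(u)\le4b^2\EE_z(W-\bar W)^2\le4b^2\EE_z(W-\sqrt{p(u)})^2 .$$
Integrate over $u$ and $z$ and use
$\int(\sqrt{p(u+y)}-\sqrt{p(u)})^2du\le\FI y^2/4$. This proves (\ref{fisher}).

It follows that $|\ip{a_s}{V}|\le\delta\sqrt{\FI}\,bv|s|+\xi(s)$, where
$$\xi(s):=|\ip{a_s}{V-\beta_s}|+\delta\bigl|\|\beta_s\|_n-(\EE\beta_s^2)^{1/2}\bigr| .$$
Given $(Z_j,\epsilon_j-sV_j)_{j\le n}$, the vector $a_s$ is fixed and the
coordinates of $V-\beta_s$ are independent and centered. So the first term of
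$\xi(s)$ has second moment at most $\delta^2b^2/n$. So does the second term,
because ${\rm Var}\,\|\beta_s\|_n^2\le b^2\EE\beta_s^2/n$. Hence
$\EE\xi(s)\le2\delta b/\sqrt n$. For $\ell\ge1$ put
$\zeta_\ell:=2\int_\R\xi(s)/(s^2+\ell^2/n)\,ds$. Then
\begin{equation}\label{Dt}
|D(t)|\le\delta\sqrt{\FI}\,bv\,t^2+\zeta_\ell\,(t^2+\ell^2/n)\quad\text{for all }t,
\qquad\EE\zeta_\ell\le4\pi\delta b/\ell .
\end{equation}

Let $e:=m-m_0$ and $\hat t:=\hat\theta-\theta^0$. We have
$\|V+e\|_n^2=v^2+o_\PP(1)$ and
$\ip{\epsilon}{V+e}=\ip{\epsilon}{V}+o_\PP(n^{-1/2})$. If $\|\hat a\|_n\le\delta$,
then (\ref{basic2}) with $f=f^0$ and (\ref{Dt}) give
$$\bigl(\|V+e\|_n^2-\delta\sqrt{\FI}\,bv-\zeta_\ell\bigr)\hat t^2
\le2|\hat t|\bigl(|\ip{\epsilon}{V+e}|+\delta\|e\|_n\bigr)+\zeta_\ell\,\ell^2/n .$$
Under the assumption of (a), for large $\ell$ and $n$ the factor on the left
exceeds a positive constant with probability as close to one as we wish. This
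proves (a).

For (b), let $t^\circ:=\ip{\epsilon}{V+e}/\|V+e\|_n^2$. Both $\hat t$ and $t^\circ$
are $O_\PP(n^{-1/2})$. Apply (\ref{basic2}) with $h(x)=t^\circ x$, and (\ref{Dt})
with $\ell=1$. As $\delta_n\to0$, we get
$\|V+e\|_n^2(\hat t-t^\circ)^2=o_\PP(1/n)$. The central limit theorem for
$\ip{\epsilon}{V}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv.thm}]
Call $\psi$ admissible if it is bounded and nondecreasing, with a bounded
continuous derivative. We claim that there is an admissible $\psi$ with
\begin{equation}\label{psi}
\EE\psi'(\epsilon)>1,\qquad\EE\psi^2(\epsilon)<\delta^2 .
\end{equation}
By scaling, it suffices to make $(\EE\psi')^2/\EE\psi^2$ larger than $1/\delta^2$.
This is Huber's variational expression for the Fisher information \cite{Huber},
restricted to monotone functions as in \cite{FKXS}. There are three cases.
\begin{itemize}
\item If the noise has an atom, let $\psi$ rise from $0$ to $1$ with arbitrarily
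large slope at the atom. The ratio is then arbitrarily large.
\item Suppose that $p$ is log-concave and jumps at an endpoint of its support, say
at the right endpoint $u_0$. Let $\psi$ rise from $0$ to $1$ on $[u_0-s,u_0]$. As
$s\to0$ we have $\EE\psi'\to p(u_0-)>0$ and $\EE\psi^2\to0$.
\item Otherwise $p$ is log-concave and absolutely continuous. The score
$\psi_0:=-p'/p$ is nondecreasing and $\EE|\psi_0|<\infty$. Let $\psi_k$ be its
truncation at $\pm k$, extended monotonically to $\R$. For mollifications $\psi$ of
$\psi_k$ we have $\EE\psi^2\to\EE\psi_k^2$ and
$\EE\psi'=\EE\psi\psi_0\to\EE\psi_k\psi_0\ge\EE\psi_k^2$. So the limiting ratio is
at least $\EE\psi_k^2$, which increases to $\FI$ as $k\to\infty$.
\end{itemize}
This proves the claim.

Let $\Psi(u):=\int_0^u\psi$, and let $\Psi^*\ge0$ be its convex conjugate. Define
$$J(g):=\frac2n\sum_i\Psi^*(g_i)+\delta^2-\|g\|_n^2\quad\text{if }\|g\|_n\le\delta,$$
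and $J(g):=\infty$ otherwise. With $\varphi(u):=u^2-2\Psi(u)+\delta^2$, Fenchel's
inequality gives
$$\min_g\{\|u-g\|_n^2+J(g)\}\ge\frac1n\sum_i\varphi(u_i),$$
with equality if $\|\psi(u)\|_n\le\delta$. The function
$F(\theta):=\EE\varphi(\epsilon-\theta X)$ is even, and
$F''(0)=2-2\EE\psi'(\epsilon)<0$. By (\ref{psi}) there is a small $\theta_1$ with
$F(\theta_1)<F(0)$ and $\EE\psi^2(\epsilon-\theta_1X)<\delta^2$. By the law of
large numbers, the profile criterion at $\theta_1$ converges to $F(\theta_1)$. On
$|\theta|\le c$ it is at least
$$\frac1n\sum_i\varphi(\epsilon_i)-2c\bigl(\|\epsilon\|_n+\sup|\psi|\bigr).$$
For small $c$ the limit of this expression exceeds $F(\theta_1)$. Hence
$\PP(|\hat\theta|>c)\to1$.
\end{proof}

\end{document}
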